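\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf LOCALITY OF VOLUME AND OF LOG-CONCAVE FREE ENERGIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the normalised log-volume of a convex body cut out by sparse constraints is a local parameter, provided the body lies between two cubes of comparable size. The same holds for its coordinate projections, and for the free energy of every log-concave graphical model with bounded spins satisfying the analogous condition. No smoothness, monotonicity or Gibbs uniqueness is assumed. In particular, the normalised log-volumes of the matching and forest polytopes converge along every Benjamini--Schramm convergent sequence of bounded-degree graphs. We also treat central sections by sparse integer equations, and show by examples that the hypotheses cannot be dropped. The main step is a comparison between hard and soft constraints which is uniform in the dimension.
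\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting and motivation}

A sequence of finite graphs of bounded degree converges in the sense of Benjamini and Schramm \cite{BS} if, for each $R$, the law of the ball of radius $R$ about a uniformly chosen vertex converges. A graph parameter is \emph{local} if it converges along all such sequences. For bounded parameters, this amounts to being estimable from a sample of bounded size \cite{Elek,Lovasz}. A basic problem of the subject is to decide which free energies are local. The difficulty comes from expanders, which cannot be cut into bounded pieces by deleting a small fraction of the edges.

Locality is known for the number of spanning trees, by Lyons \cite{Lyons}, for the number of matchings, by Elek and Lippner \cite{EL}, and for spin systems in the Dobrushin regime, by Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL}. Montanari and Ren \cite{MR} recently proved it for Ising models under a spectral condition, using a log-concave mixture representation and Langevin dynamics.

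This paper concerns the continuous counterpart of counting, namely volume. Gamarnik and Ramanan \cite{GR} considered the fractional stable set polytope
\[
 \mathsf{Frac}(G)=\{x\in[0,1]^{V(G)}:x_u+x_v\leq1\text{ for all }uv\in E(G)\}.
\]
They proved uniqueness of the corresponding Gibbs measure on a regular tree, and deduced that the normalised log-volume converges along regular graphs of growing girth. For general sparse polytopes and general convergent sequences the question has, to our knowledge, remained open.

Uniqueness cannot be the general mechanism. On a rooted binary tree, take spins in $[-1,1]$ and require $|x_v-x_{v'}-x_{v''}|\leq1$, where $v',v''$ are the children of $v$. The boundary value $1$ at any depth forces the root to equal $1$, and the boundary value $-1$ forces it to equal $-1$. We show that volume is nevertheless local, for this system and for all others of its kind.

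The result also has an algorithmic meaning. Volumes of convex bodies can be approximated in randomised polynomial time \cite{DFK}. Deterministically, Barvinok and Rudelson \cite{BRu} approximate the volume of a section of the orthant by $m$ equations within a factor $\gamma^m$, for an absolute constant $\gamma>1$. Much finer deterministic approximations are known for truncations of $\mathsf{Frac}(G)$ close to a cube \cite{GS,BRe}. For the sparse bodies considered here we obtain a factor $\mathrm e^{\eps N}$ in dimension $N$, for every $\eps>0$, in deterministic linear time or in randomised constant time.

\subsection{Log-concave models and main results}

Fix an integer $\Delta\geq2$ and a number $0<\delta\leq1$.

\begin{defn}\label{DefModel}
A $(\Delta,\delta)$-model consists of a set $V=I\sqcup J$ of $N$ variables and a finite set $A$ of factors. Variables in $I$ are called visible and those in $J$ hidden. Each $a\in A$ has a non-empty scope $\partial a\subset V$ and a lower semicontinuous convex function $f_a\colon\R^{\partial a}\to[0,\infty]$. We require the following.
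\begin{itemize}
\item[\textup{(S)}] Sparsity: each scope has at most $\Delta$ elements, and each variable lies in at least one and at most $\Delta$ scopes.
\item[\textup{(B)}] Boundedness: $f_a=\infty$ outside $[-1,1]^{\partial a}$.
\item[\textup{(M)}] Margin: there is $z^\circ\in\R^V$ such that $f_a(z^\circ_{\partial a}+u)\leq1/\delta$ for all $a\in A$ and $\|u\|_\infty\leq\delta$.
\end{itemize}
Writing $z=(x,y)\in\R^I\times\R^J$, the energy and the partition function are
\[
 H(z)=\sum_{a\in A}f_a(z_{\partial a}),\qquad
 Z=\int_{\R^I}\exp\Bigl(-\min_yH(x,y)\Bigr)\dd x.
\]
\end{defn}

When $J$ is empty, $Z$ is the usual partition function of a log-concave graphical model. When every $f_a$ takes only the values $0$ and $\infty$, the set $K=\{H=0\}$ is a convex body and $Z$ is the volume of its projection to $\R^I$. Conditions (B) and (M) then give
\[
 z^\circ+[-\delta,\delta]^V\subset K\subset[-1,1]^V.
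\]
Only the existence of $z^\circ$ is assumed. It is not part of the data and need not be given by a local rule.

Two variables are adjacent when they share a scope. The ball $B_R(v)$ consists of the variables within distance $R$ of $v$, marked as visible or hidden, and the factors whose scopes they contain. It is rooted at $v$ and considered up to relabelling.

\begin{thm}\label{ThmMain}
There are $c,C>0$, depending only on $\Delta$ and $\delta$, with the following property. For each integer $R\geq C$ there is a function $\Phi_R$ of rooted balls, with $|\Phi_R|\leq CR$, such that every $(\Delta,\delta)$-model satisfies
\begin{equation}\label{EqMain}
 \Bigl|\log Z-\sum_{v\in V}\Phi_R(B_R(v))\Bigr|\leq CNR^{-c}.
\end{equation}
\end{thm}

If the functions $f_a$ come from a fixed finite list, there are finitely many balls of each radius, and Benjamini--Schramm convergence of models is defined as for graphs.

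\begin{cor}\label{CorLocal}
Consider $(\Delta,\delta)$-models with factors from a fixed finite list. Then $N^{-1}\log Z$ converges along every Benjamini--Schramm convergent sequence.

For $0<\eps<1/2$, this quantity can be estimated within $\eps$, with probability at least $2/3$, from at most $\eps^{-C}$ balls of radius at most $\eps^{-C}$ about independent uniform variables. For fixed $\eps$ it can also be computed within $\eps$ deterministically in $O(N)$ operations.
\end{cor}

The theorem reaches some polytopes whose facets are not local. Let $\mathsf{Match}(G)$ and $\mathsf{For}(G)$ be the convex hulls in $\R^{E(G)}$ of the indicator vectors of the matchings and of the forests of a simple graph $G$.

\begin{cor}\label{CorPolytopes}
Let $(G_n)$ be a Benjamini--Schramm convergent sequence of graphs of bounded degree, and let $\mathsf P$ be one of $\mathsf{Frac}$, $\mathsf{Match}$ and $\mathsf{For}$. Then $|V(G_n)|^{-1}\log\vol\mathsf P(G_n)$ converges.
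\end{cor}

Condition (M) excludes linear equations. These can be admitted under a symmetry assumption. Call a model \emph{even} if $f_a(-u)=f_a(u)$ for all $a$ and $u$. A \emph{sparse integer system} is a matrix $T\in\Z^{A\times V}$, with entries bounded by $\Delta$ in absolute value, whose row $a$ is supported in $\partial a$. We regard this row as part of the factor $a$, and put
\[
 Z^T=\int_{\ker T}\mathrm e^{-H(z)}\dd z,
\]
where $\dd z$ is Euclidean volume on $\ker T$.

\begin{thm}\label{ThmSections}
There are $c,C>0$, depending only on $\Delta$ and $\delta$, and for each integer $R\geq C$ a function $\Phi'_R$ of rooted balls, such that
\[
 \Bigl|\log Z^T-\sum_{v\in V}\Phi'_R(B_R(v))\Bigr|\leq CN(\log R)^{-c}
\]
for every even $(\Delta,\delta)$-model without hidden variables and every sparse integer system $T$. In particular, for factors from a finite list, $N^{-1}\log Z^T$ is local.
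\end{thm}

No spectral gap is assumed for $T$. Section~\ref{SectionCounter} shows that locality fails if (M) or (B) is removed from Theorem~\ref{ThmMain}, or if evenness is removed from Theorem~\ref{ThmSections}. We have not optimised the rates, and we make no claim about convergence of the Gibbs measures themselves.

\subsection{Strategy of proof}

We replace each factor by its Moreau envelope with parameter $\lambda$ and add a small mass. This gives a smooth, strongly convex energy $H_\lambda$ with partition function $Z_\lambda$. The central estimate is
\begin{equation}\label{EqKey}
 |\log Z_\lambda-\log Z|\leq CN\lambda^{-c}.
\end{equation}
In a fixed dimension, $Z_\lambda\to Z$ is a matter of dominated convergence; see \cite[Section~8]{Assiotis} for this regularisation of a singular log-concave Gibbs law. Uniformity in the dimension is a different matter. A bounded spin can violate a soft constraint at bounded cost, whereas one hard constraint may change the volume exponentially. This happens in each example of Proposition~\ref{PropCounter}.

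We prove \eqref{EqKey} by repairing configurations. A configuration of moderate soft energy seriously violates only a few factors. We move their variables all the way to $z^\circ$, and every other variable a fraction of the way. The fraction decays geometrically with the distance, slowly enough for the margin to absorb the mismatch between neighbours. On an expander this decay may be much slower than the growth of balls. We therefore stop it at a small positive level $\theta$, and pay for a contraction of the whole configuration by $\theta$. The repaired point is close to the original one in $\ell^1$, and a covering argument turns this into a comparison of integrals.

For the smooth model, thermodynamic integration expresses $\log Z_\lambda$ through expectations. A bounded number of Langevin steps approximates these, and each step only communicates between neighbours. Langevin dynamics is used to prove locality in \cite{MR}, and a related idea underlies the treatment of convex matrix models in \cite{Jekel}. Hidden variables are handled by an inner gradient descent.

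A repair of this kind would leave the subspace in Theorem~\ref{ThmSections}. There we use instead that central slabs are the heaviest ones for an even log-concave measure, as in Anderson's inequality \cite{Anderson}. L\"uck's integrality argument \cite{Luck} then lets us replace the projection onto $\ker T$ by a local operator.

\section{Setting and imported results}

Here we fix notation, recall the facts from convexity that we need, and prove two elementary lemmas. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Delta$ and $\delta$, whose values may vary. The Euclidean norm is $|\cdot|$. Note that $|A|\leq\Delta N$, that $z^\circ\in[-1,1]^V$, and that a ball of radius $k$ has at most $\Delta^{2k}$ variables.

\subsection{The imported results}

For $L\geq1$, let $\cS_L$ be the class of real functions $F$ on a Euclidean space such that $F-|z|^2/(2L)$ and $L|z|^2/2-F$ are both convex.

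\begin{prop}\label{PropInputs}
The following statements hold.
\begin{itemize}
\item[\textup{(a)}] If $F\in\cS_L$, then $F$ is differentiable and $\nabla F$ is $L$-Lipschitz. For $0\leq h\leq1/L$, the map $\mathrm{id}-h\nabla F$ is $(1-h/L)$-Lipschitz. If also $F\geq0$, then $|\nabla F|^2\leq2LF$.
\item[\textup{(b)}] Let $f$ be proper, lower semicontinuous and convex. Its Moreau envelope
\[
 f^\lambda(u)=\min_w\Bigl\{f(w)+\frac\lambda2|u-w|^2\Bigr\}
\]
is convex, the minimiser $w$ is unique, and $\nabla f^\lambda(u)=\lambda(u-w)$ is $\lambda$-Lipschitz in $u$.
\item[\textup{(c)}] Marginals of log-concave functions are log-concave.
\item[\textup{(d)}] If $F\in\cS_L$, the probability measure proportional to $\mathrm e^{-F}$ has covariance matrix at most $L$ times the identity. It is stationary for the diffusion $\dd X_t=-\nabla F(X_t)\dd t+\sqrt2\,\dd W_t$.
\end{itemize}
\end{prop}

Part (a) is standard, (b) is due to Moreau \cite{Moreau}, and (c) to Pr\'ekopa \cite{Prekopa}. The covariance bound in (d) is the Brascamp--Lieb inequality \cite{BL}.

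\subsection{The soft model}

For an integer $\lambda\geq1$, define
\[
 H_\lambda(z)=\sum_{a\in A}f_a^\lambda(z_{\partial a})+\frac{|z|^2}{2\lambda},\qquad
 U_\lambda(x)=\min_yH_\lambda(x,y),\qquad
 Z_\lambda=\int_{\R^I}\mathrm e^{-U_\lambda(x)}\dd x.
\]
Since $f_a^\lambda\leq f_a$, and $H$ is infinite outside the cube,
\begin{equation}\label{EqEasy}
 H_\lambda\leq H+\frac N{2\lambda}.
\end{equation}
Taking $w=z^\circ_{\partial a}$ in the envelope gives
\begin{equation}\label{EqGrowth}
 0\leq f_a^\lambda(u)\leq\frac1\delta+\frac\lambda2|u-z^\circ_{\partial a}|^2.
\end{equation}
By (S), Proposition~\ref{PropInputs}(b) and \eqref{EqGrowth}, there is an integer $C_1=C_1(\Delta,\delta)\geq\Delta+2$ such that
\begin{equation}\label{EqClass}
 H_\lambda\in\cS_L,\qquad H_\lambda\geq0,\qquad H_\lambda(0)\leq LN,\qquad\text{where }L=C_1\lambda.
\end{equation}

Partial minimisation preserves $\cS_L$. Indeed, if $F\in\cS_L$ and $U(x)=\min_yF(x,y)$, then $U-|x|^2/(2L)$ is a partial minimum of a jointly convex function, and $L|x|^2/2-U$ is a supremum of convex functions of $x$.

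Put $B=2\Delta/\delta+3$. The first lemma allows us to ignore configurations whose soft energy exceeds $BN$.

\begin{lem}\label{LemEnergy}
Let $F\geq0$ belong to $\cS_L$ on a Euclidean space of dimension at most $N$. If $F(x_0)\leq H_\lambda(z^\circ)$ for some $x_0$, then
\[
 \int\mathrm e^{-F}\leq2\int_{\{F\leq BN\}}\mathrm e^{-F}.
\]
\end{lem}

\begin{proof}
Let $X$ have density proportional to $\mathrm e^{-F}$. Convexity and integration by parts give
\[
 \E F(X)\leq F(x_0)+\E\langle\nabla F(X),X-x_0\rangle
 \leq\frac{\Delta N}\delta+\frac N2+N=\frac{BN}2.
\]
Now apply Markov's inequality.
\end{proof}

The second lemma bounds the number of terms in our covering arguments.

\begin{lem}\label{LemCount}
For $0<\eta\leq1/4$, at most $\exp(4\sqrt\eta\,M)$ vectors $k\in\Z^M$ satisfy $\|k\|_1\leq\eta M$.
\end{lem}

\begin{proof}
With $u=\sqrt\eta$, their number is at most
\[
 u^{-\eta M}\sum_{k\in\Z^M}u^{\|k\|_1}=u^{-u^2M}\Bigl(\frac{1+u}{1-u}\Bigr)^M\leq\mathrm e^{uM}\mathrm e^{3uM}.\qedhere
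\]
\end{proof}

\section{From soft to hard constraints}

The goal of this section is \eqref{EqKey}. We first repair a single configuration and then integrate.

\subsection{Repairing a configuration}

Suppose that $H_\lambda(z)\leq BN$. Let $w^a\in[-1,1]^{\partial a}$ be the minimiser defining $f_a^\lambda(z_{\partial a})$, and let $\bar z$ be the point of $[-1,1]^V$ nearest to $z$. Then $|z_v-\bar z_v|$ and $|\bar z_v-w^a_v|$ are both at most $|z_v-w^a_v|$ for $v\in\partial a$. Every variable lies in some scope, so the definition of $H_\lambda$ and Cauchy--Schwarz give
\begin{equation}\label{EqViolations}
 \sum_af_a(w^a)\leq H_\lambda(z),\qquad
 \sum_a|z_{\partial a}-w^a|^2\leq\frac{2BN}\lambda,\qquad
 \|z-\bar z\|_1\leq\frac{CN}{\sqrt\lambda}.
\end{equation}
The points $w^a$ need not agree where scopes overlap. The next lemma reconciles them.

\begin{lem}\label{LemRepair}
Put $\gamma=8\delta^{-1}\log\Delta$ and $\theta=\lambda^{-1/(\gamma+3)}$. If $H_\lambda(z)\leq BN$, there is $z'\in\R^V$ with
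\[
 H(z')\leq H_\lambda(z)+C\theta N,\qquad\|z'-z\|_1\leq C\theta N.
\]
\end{lem}

\begin{proof}
Call a factor $a$ bad if $\|z_{\partial a}-w^a\|_\infty>\theta\delta/2$, and let $S$ be the union of the scopes of the bad factors. By \eqref{EqViolations}, $|S|\leq CN\lambda^{-1}\theta^{-2}$. With $q=1-\delta/4$ and the convention $q^\infty=0$, set
\[
 t_v=\max\{\theta,q^{\operatorname{dist}(v,S)}\},\qquad
 z'_v=(1-t_v)\bar z_v+t_vz^\circ_v.
\]
If $t_v>\theta$, then $v$ is within distance $4\delta^{-1}\log(1/\theta)$ of $S$. There are at most $|S|\theta^{-\gamma}$ such variables. Hence
\begin{equation}\label{EqSumT}
 \sum_vt_v\leq\theta N+CN\lambda^{-1}\theta^{-2-\gamma}\leq C\theta N.
\end{equation}
Since $|z'_v-\bar z_v|\leq2t_v$ and $\lambda^{-1/2}\leq\theta$, this and \eqref{EqViolations} give the bound on $\|z'-z\|_1$.

Fix a factor $a$ and put $t_a=\max_{v\in\partial a}t_v$. For $v\in\partial a$ we can write
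\[
 z'_v=(1-t_a)w^a_v+t_az^\circ_v+r_v,\qquad
 r_v=(1-t_a)(\bar z_v-w^a_v)+(t_a-t_v)(\bar z_v-z^\circ_v).
\]
If $a$ is bad, then $t_a=1$ and the first term of $r_v$ vanishes. Otherwise its absolute value is at most $\theta\delta/2\leq t_a\delta/2$. Variables in one scope are adjacent, so $t_v\geq qt_a$, and the second term has absolute value at most $2(1-q)t_a=t_a\delta/2$. Thus $\|r/t_a\|_\infty\leq\delta$. Convexity and (M) now give
\[
 f_a(z'_{\partial a})\leq(1-t_a)f_a(w^a)+t_af_a(z^\circ_{\partial a}+r/t_a)\leq f_a(w^a)+t_a/\delta.
\]
Sum over $a$, and use $\sum_at_a\leq\Delta\sum_vt_v$ together with \eqref{EqViolations} and \eqref{EqSumT}.
\end{proof}

\subsection{Comparison of partition functions}

The repair map need not be injective. We use only the fact that it moves points a short distance.

\begin{prop}\label{PropSoft}
For every integer $\lambda\geq C$, the estimate \eqref{EqKey} holds.
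\end{prop}

\begin{proof}
By \eqref{EqEasy}, $\log Z_\lambda\geq\log Z-N/(2\lambda)$.

For the other direction, let $U(x)=\min_yH(x,y)$, a non-negative convex function, and write $z^\circ=(x^\circ,y^\circ)$. By (M),
\begin{equation}\label{EqMarginU}
 U(x^\circ+u)\leq\Delta N/\delta\qquad\text{for }\|u\|_\infty\leq\delta.
\end{equation}
Define $s>0$ by $s^2=C\theta$, with $C$ and $\theta$ as in Lemma~\ref{LemRepair}, and put $t=s/\delta$. For large $\lambda$ we have $s\leq t\leq1/4$.

Let $U_\lambda(x)\leq BN$. Applying Lemma~\ref{LemRepair} at a minimising $y$ gives $x'$ with
\[
 U(x')\leq U_\lambda(x)+s^2N,\qquad\|x'-x\|_1\leq s^2N.
\]
Round each coordinate of $(x'-x)/s$ towards zero. This produces $k\in\Z^I$ with $\|k\|_1\leq sN$ and $\|x+sk-x'\|_\infty\leq s$. Since
\[
 (1-t)(x+sk)+tx^\circ=(1-t)x'+t\Bigl(x^\circ+\frac{1-t}t(x+sk-x')\Bigr),
\]
convexity and \eqref{EqMarginU} show that $U$ is at most $U_\lambda(x)+CsN$ at this point. Consequently, for every $x$,
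\[
 \1\{U_\lambda(x)\leq BN\}\,\mathrm e^{-U_\lambda(x)}
 \leq\mathrm e^{CsN}\sum_{\|k\|_1\leq sN}\mathrm e^{-U((1-t)(x+sk)+tx^\circ)}.
\]
Each summand has integral $(1-t)^{-|I|}Z$. Lemmas~\ref{LemEnergy} and \ref{LemCount} therefore yield
\[
 Z_\lambda\leq2\,\mathrm e^{C\sqrt s\,N}Z.
\]
Apply this to $m$ disjoint copies of the model, take $m$-th roots and let $m\to\infty$. The factor $2$ disappears, and \eqref{EqKey} follows with $c=1/(4\gamma+12)$.
\end{proof}

\section{A local formula for smooth energies}

We now approximate the free energy of a smooth, strongly convex model by a sum of local terms, and deduce Theorem~\ref{ThmMain}. A quantity attached to each variable $v$ is called \emph{$r$-local} if one rule, common to all models, computes it from $B_r(v)$ and from the coordinates in $B_r(v)$ of any input vectors.

\subsection{Thermodynamic integration and Langevin steps}

The error analysis below is the usual synchronous coupling for a Langevin scheme with inexact gradients; compare \cite{DK}.

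\begin{prop}\label{PropSmooth}
There are absolute constants $L_0$ and $C$ for which the following holds. Let $L\geq L_0$ be an integer, and let $F=\sum_{v\in V}F_v$, where the $F_v$ are $r$-local, continuously differentiable and of at most quadratic growth. Suppose that $F\in\cS_L$, $F\geq0$ and $F(0)\leq LN$. Then there are $9rL^{25}$-local numbers $\Psi(v)$ such that
\[
 \Bigl|\log\int_{\R^I}\exp\Bigl(-\min_yF(x,y)\Bigr)\dd x-\sum_v\Psi(v)\Bigr|\leq\frac{CN}L.
\]
\end{prop}

\begin{proof}
Let $y(x)$ minimise $F(x,\cdot)$, and for $0\leq s\leq1$ put
\[
 F^{(s)}(x)=sF(x,y(x))+\frac{1-s}2|x|^2,\qquad O(x,y)=F(x,y)-\frac12|x|^2.
\]
Then $F^{(s)}\in\cS_L$, $F^{(s)}\geq0$, $F^{(s)}(0)\leq LN$, and
\[
 \nabla F^{(s)}(x)=s\nabla_xF(x,y(x))+(1-s)x.
\]
Let $\mu_s$ be the probability measure proportional to $\exp(-F^{(s)})$. Differentiating its normalising constant in $s$ gives
\begin{equation}\label{EqThermo}
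 \log\int\mathrm e^{-F(x,y(x))}\dd x=\frac{|I|}2\log(2\pi)-\int_0^1\!\!\int O(x,y(x))\,\mu_s(\dd x)\,\dd s.
\end{equation}

\emph{Step 1: a priori bounds.} For a random vector $Y$, write $\|Y\|=(N^{-1}\E|Y|^2)^{1/2}$. By Proposition~\ref{PropInputs}(a),
\begin{equation}\label{EqGradient}
 |\nabla F(z)|\leq L(|z|+2\sqrt N),
\end{equation}
and the same bound holds for $F^{(s)}$. Strong convexity in $y$ gives $|y(x)-y|\leq L|\nabla_yF(x,y)|$ for every $y$. Taking $y=0$ and $y=y(x')$, we obtain
\begin{equation}\label{EqY}
 |y(x)|\leq L^2(|x|+2\sqrt N),\qquad|y(x)-y(x')|\leq L^2|x-x'|.
\end{equation}
If $X$ has law $\mu_s$, then $\E\langle\nabla F^{(s)}(X),X\rangle=|I|$. Strong convexity and \eqref{EqGradient} give $L^{-1}\|X\|^2\leq1+2L\|X\|$, whence
\begin{equation}\label{EqMoments}
 \|X\|\leq3L^2,\qquad\|\nabla F^{(s)}(X)\|\leq5L^3.
\end{equation}

\emph{Step 2: the scheme.} Starting from $y=0$, apply the map $y\mapsto y-L^{-1}\nabla_yF(x,y)$ exactly $L^3$ times, and call the result $\hat y(x)$. This map contracts by $1-L^{-2}$ and fixes $y(x)$, so
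\begin{equation}\label{EqInner}
 |\hat y(x)-y(x)|\leq\mathrm e^{-L}|y(x)|.
\end{equation}
Put $g_s(x)=s\nabla_xF(x,\hat y(x))+(1-s)x$, $h=L^{-20}$ and $m=L^{22}$. With independent standard Gaussian vectors $\xi_k\in\R^I$, define
\[
 \hat X_0=0,\qquad\hat X_{k+1}=\hat X_k-hg_s(\hat X_k)+\sqrt{2h}\,\xi_k,\qquad
 \hat z^s=(\hat X_m,\hat y(\hat X_m)).
\]
Finally, set
\begin{equation}\label{EqPsi}
 \Psi(v)=\frac{\1\{v\in I\}}2\Bigl(\log(2\pi)+\int_0^1\E(\hat z^s_v)^2\dd s\Bigr)-\int_0^1\E F_v(\hat z^s)\,\dd s.
\end{equation}
Each partial derivative of $F$ is $2r$-local, and $\hat z^s$ results from at most $(m+1)(L^3+1)\leq4L^{25}$ successive gradient evaluations. The noise is independent and identically distributed over the visible variables. Hence $\Psi$ is $9rL^{25}$-local.

\emph{Step 3: the error.} Let $(X_t)$ be the stationary diffusion for $\mu_s$, driven by a Brownian motion whose increment over $[kh,(k+1)h]$ is $\sqrt h\,\xi_k$. By \eqref{EqMoments},
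\[
 \|X_t-X_0\|\leq5L^3h+\sqrt{2h}\leq2\sqrt h\qquad(0\leq t\leq h).
\]
Since the gradient is $L$-Lipschitz, it follows that
\[
 X_{(k+1)h}=X_{kh}-h\nabla F^{(s)}(X_{kh})+\sqrt{2h}\,\xi_k+e_k,\qquad\|e_k\|\leq2Lh^{3/2}.
\]
Let $D_k=\|\hat X_k-X_{kh}\|$. Proposition~\ref{PropInputs}(a) and \eqref{EqY}--\eqref{EqInner} give, for $L\geq L_0$,
\begin{align*}
 D_{k+1}&\leq\Bigl(1-\frac hL\Bigr)D_k+2Lh^{3/2}+hL^3\mathrm e^{-L}(D_k+3L^2+2)\\
 &\leq\Bigl(1-\frac h{2L}\Bigr)D_k+3Lh^{3/2}.
\end{align*}
Thus $D_m\leq3L^2\mathrm e^{-L/2}+6L^2\sqrt h\leq CL^{-8}$. For $z^s=(X_{mh},y(X_{mh}))$, the same bounds yield
\[
 \|z^s\|\leq CL^4,\qquad\|\hat z^s-z^s\|\leq CL^{-6}.
\]
By \eqref{EqGradient} and Cauchy--Schwarz,
\[
 |\E O(\hat z^s)-\E O(z^s)|\leq CNL\,(\|z^s\|+\|\hat z^s\|+1)\,\|\hat z^s-z^s\|\leq CN/L.
\]
Comparing \eqref{EqThermo} with the sum of \eqref{EqPsi} over $v$ finishes the proof.
\end{proof}

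\subsection{Completion of the proof of Theorem~\ref{ThmMain}}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The energy $H_\lambda$ is the sum of the $1$-local functions
\[
 H_{\lambda,v}(z)=\sum_{a:\,v\in\partial a}\frac{f_a^\lambda(z_{\partial a})}{|\partial a|}+\frac{z_v^2}{2\lambda}.
\]
Let $\lambda$ be the largest integer with $9(C_1\lambda)^{25}\leq R$. For $R\geq C$ we have $\lambda\geq cR^{1/25}$, and \eqref{EqClass} allows us to apply Proposition~\ref{PropSmooth} to $H_\lambda$. Put $\Phi_R(B_R(v))=\Psi(v)$. Propositions~\ref{PropSoft} and \ref{PropSmooth} give \eqref{EqMain}.

It remains to bound $\Psi$. If $v$ lies in $d_v$ scopes, Proposition~\ref{PropInputs}(b) and (B) give
\[
 \partial_vH_\lambda(z)=\alpha_v(z_v-b_v(z)),\qquad\alpha_v=\lambda d_v+\lambda^{-1}\in[1,L],\qquad|b_v(z)|\leq1.
\]
Hence the coordinates of $\hat y$ stay in $[-1,1]$. The coordinate $v$ of $g_s$ has the same form, with the deterministic coefficient $\alpha=s\alpha_v+1-s\in[1,L]$. Solving the recursion, $(\hat X_m)_v$ is the sum of a term in $[-1,1]$ and a centred Gaussian variable of variance at most $2h/(1-(1-h\alpha)^2)\leq2$. So $\E(\hat z_v^s)^2\leq C$ for all $v$ and $s$. By \eqref{EqGrowth} and \eqref{EqPsi}, $|\Psi(v)|\leq C\lambda\leq CR$.
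\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLocal}]
For fixed $R$, the average of $\Phi_R(B_R(v))$ over $v$ converges along a convergent sequence. By \eqref{EqMain}, the upper and lower limits of $N^{-1}\log Z$ differ by at most $2CR^{-c}$, and $R$ is arbitrary.

For the estimates, take the least $R\geq C$ with $CR^{-c}\leq\eps/3$, and tabulate the finitely many values of $\Phi_R$ within $\eps/3$. By Chebyshev's inequality, $O(R^2\eps^{-2})$ samples estimate their average within $\eps/3$ with probability at least $2/3$. Summing over all variables gives the deterministic algorithm.
\end{proof}

\section{Matching and forest polytopes}

Here we deduce Corollary~\ref{CorPolytopes} by enclosing each polytope between a sparse relaxation and a slightly contracted copy of it.

Write $E(S)$ for the set of edges spanned by $S\subset V(G)$, and $x(E(S))$ for the sum of $x$ over these edges. By theorems of Edmonds \cite{Edmonds65,Edmonds71},
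\begin{align*}
 \mathsf{Match}(G)&=\Bigl\{x\geq0:\ \sum_{e\ni v}x_e\leq1\text{ for all }v,\quad x(E(S))\leq\frac{|S|-1}2\text{ for }|S|\text{ odd}\Bigr\},\\
 \mathsf{For}(G)&=\{x\geq0:\ x(E(S))\leq|S|-1\text{ for }S\neq\varnothing\}.
\end{align*}
In both descriptions it suffices to take $S$ connected with $|S|\geq2$. The other inequalities follow by summing over components, using the degree constraints for even components in the first case.

\begin{proof}[Proof of Corollary~\ref{CorPolytopes}]
Let $D\geq1$ bound the degrees and fix $k\geq3$. All variables below are restricted to $[0,1]$.

For matchings, let $\mathsf P_k(G)$ be given by the degree constraints and the constraints for connected odd sets with $3\leq|S|\leq k$. The degree constraints imply $x(E(S))\leq|S|/2$ for every $S$.

For forests, keep the constraints for connected sets with $2\leq|S|\leq k$. Introduce a hidden variable $y_{e,v}$ for each edge $e$ and each endpoint $v$ of $e$, and impose
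\[
 x_{uv}\leq y_{uv,u}+y_{uv,v},\qquad\sum_{e\ni v}y_{e,v}\leq1.
\]
Let $\mathsf P_k(G)$ be the projection to the $x$ variables. It contains every forest, because a forest has an orientation with all in-degrees at most one. Its points satisfy $x(E(S))\leq|S|$ for every $S$.

Since $\frac k{k+1}|S|\leq|S|-1$ when $|S|>k$, in both cases
\[
 \frac k{k+1}\,\mathsf P_k(G)\subset\mathsf P(G)\subset\mathsf P_k(G).
\]
The two log-volumes thus differ by at most $D|V(G)|/k$. For $\mathsf{Frac}$, simply put $\mathsf P_k=\mathsf P$.

In all three cases the constraints of $\mathsf P_k$ come from a finite list and satisfy (S), with $\Delta$ depending only on $D$ and $k$. They hold on the cube of radius $\delta=1/(8D)$ about the point $x\equiv1/(4D)$, $y\equiv1/(2D)$. Indeed, on this cube $x(E(S))\leq3|S|/16\leq(|S|-1)/2$ for $|S|\geq2$, and the other constraints are immediate. So Theorem~\ref{ThmMain} applies.

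For fixed $R$, the sum in \eqref{EqMain} can be regrouped as a sum over $V(G)$ of a function of a ball of bounded radius in $G$. Its average therefore converges along $(G_n)$. Let $R\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Central sections}

This section proves Theorem~\ref{ThmSections}. Throughout, the model is even, $J$ is empty and $E=\ker T$. We may take $z^\circ=0$ in (M), since
\[
 f_a(u)\leq\tfrac12f_a(z^\circ_{\partial a}+u)+\tfrac12f_a(z^\circ_{\partial a}-u).
\]
Put $Z^T_\lambda=\int_E\mathrm e^{-H_\lambda}$.

\subsection{Soft constraints on a subspace}

The following substitute for Proposition~\ref{PropSoft} holds for any linear subspace $E$.

\begin{prop}\label{PropSoftSection}
For every integer $\lambda\geq C$, we have $|\log Z^T_\lambda-\log Z^T|\leq CN\lambda^{-1/6}$.
\end{prop}

\begin{proof}
The lower bound on $Z^T_\lambda$ again follows from \eqref{EqEasy}. For the upper bound, put $\theta=\lambda^{-1/3}$. Given $\cB\subset A$, let $S$ be the union of the scopes of its members, and define, for $u\in\R^S$,
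\begin{align*}
 G_\cB(z)&=\sum_{a\notin\cB}\min\{f_a(w):\|w-z_{\partial a}\|_\infty\leq\theta\delta\},\\
 M_\cB(u)&=\int_E\mathrm e^{-G_\cB(z)}\,\1\{\|z_S-u\|_\infty\leq\delta\}\,\dd z.
\end{align*}
The integrand has bounded support by (B). The function $G_\cB$ is even and convex, so $M_\cB$ is even and, by Proposition~\ref{PropInputs}(c), log-concave. Hence $M_\cB(u)\leq M_\cB(0)$.

Suppose that $\|z_S\|_\infty\leq\delta$. For $a\in\cB$, condition (M) gives $f_a((1-\theta)z_{\partial a})\leq1/\delta$. For $a\notin\cB$ and $\|w-z_{\partial a}\|_\infty\leq\theta\delta$, convexity and (M) give
\[
 f_a((1-\theta)z_{\partial a})\leq(1-\theta)f_a(w)+\theta f_a\Bigl(\frac{1-\theta}\theta(z_{\partial a}-w)\Bigr)\leq f_a(w)+\frac\theta\delta.
\]
Thus $H((1-\theta)z)\leq G_\cB(z)+(\theta\Delta N+|\cB|)/\delta$. A change of variables in $E$ now shows that
\begin{equation}\label{EqSlab}
 M_\cB(u)\leq\mathrm e^{C(\theta N+|\cB|)}Z^T\qquad\text{for all }u.
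\end{equation}

Next let $z\in E$ satisfy $H_\lambda(z)\leq BN$, and take
\[
 \cB=\{a:\|z_{\partial a}-w^a\|_\infty>\theta\delta\}.
\]
By \eqref{EqViolations}, $|\cB|\leq C\theta N$ and $G_\cB(z)\leq H_\lambda(z)$. Rounding $z_S/\delta$ towards zero gives $k\in\Z^S$ with
\[
 \|z_S-\delta k\|_\infty\leq\delta,\qquad\|k\|_1\leq\frac{|S|+\|z-\bar z\|_1}\delta\leq C\theta N.
\]
By Lemma~\ref{LemCount}, applied in $\Z^{A\sqcup V}$, at most $\exp(C\sqrt\theta\,N)$ pairs $(\cB,k)$ can occur. Summing over them, Lemma~\ref{LemEnergy} and \eqref{EqSlab} yield
\[
 Z^T_\lambda\leq2\sum_{(\cB,k)}M_\cB(\delta k)\leq2\,\mathrm e^{C\sqrt\theta\,N}Z^T.
\]
Disjoint copies remove the factor $2$, as before.
\end{proof}

\subsection{A local substitute for the projection}

Let $P$ be the orthogonal projection onto $E$. The absolute row and column sums of $T$ are at most $\Delta^2$, so $0\leq T^*T\leq\Delta^4$. For an integer $k\geq2$, put
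\[
 Q=(1-\Delta^{-4}T^*T)^k.
\]
Then $P\leq Q\leq1$, and both $(Qz)_v$ and $Q_{vv}$ are $k$-local. The next estimate is L\"uck's \cite{Luck}; we include its short proof.

\begin{lem}\label{LemLuck}
We have $\tr(Q-P)^2\leq\tr(Q-P)\leq CN/\log k$.
\end{lem}

\begin{proof}
The first inequality holds because $0\leq Q-P\leq1$. The product of the non-zero eigenvalues of $T^*T$ is, up to sign, a coefficient of its characteristic polynomial, and so is at least one. If $j$ of them are at most $k^{-1/2}$, then $1\leq k^{-j/2}\Delta^{4N}$, and hence $j\leq CN/\log k$. Each remaining non-zero eigenvalue contributes at most $\exp(-\Delta^{-4}\sqrt k)$ to $\tr(Q-P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSections}]
For $M\in\{P,Q\}$, define
\[
 F^M(z)=H_\lambda(Mz)+\frac12|z-Mz|^2,\qquad z\in\R^V.
\]
Splitting $\R^V$ into $E$ and $E^\perp$ gives
\begin{equation}\label{EqSplit}
 \log Z^T_\lambda=\log\int\mathrm e^{-F^P}-\frac{N-\tr P}2\log(2\pi).
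\end{equation}
Since $0\leq M\leq1$ and $\lambda^{-1}M^2+(1-M)^2\geq(1+\lambda)^{-1}$, both $F^P$ and $F^Q$ satisfy the three conditions in \eqref{EqClass}. They are also even. If $X$ has density proportional to either $\exp(-F^P)$ or $\exp(-F^Q)$, it is therefore centred, and Proposition~\ref{PropInputs}(d) and Lemma~\ref{LemLuck} give
\[
 \E|X|^2\leq LN,\qquad\E|(Q-P)X|^2\leq\frac{CLN}{\log k}.
\]
Applying \eqref{EqGradient} to $H_\lambda$, we get
\[
 |F^P(z)-F^Q(z)|\leq CL(|z|+\sqrt N)\,|(Q-P)z|.
\]
Jensen's inequality under each of the two measures, followed by Cauchy--Schwarz, now gives
\begin{equation}\label{EqJensen}
 \Bigl|\log\int\mathrm e^{-F^P}-\log\int\mathrm e^{-F^Q}\Bigr|\leq\frac{CL^2N}{\sqrt{\log k}}.
\end{equation}

The function $F^Q$ is the sum of the $(k+1)$-local terms $H_{\lambda,v}(Qz)+\frac12(z-Qz)_v^2$. Let $\Psi$ be given by Proposition~\ref{PropSmooth} for this decomposition, and choose
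\[
 k=\lfloor\sqrt R\rfloor,\qquad\lambda=\lfloor(\log R)^{1/8}\rfloor.
\]
For $R\geq C$ we have $9(k+1)L^{25}\leq R$, so we may define
\[
 \Phi'_R(B_R(v))=\Psi(v)-\frac{1-Q_{vv}}2\log(2\pi).
\]
By Propositions~\ref{PropSmooth} and \ref{PropSoftSection}, Lemma~\ref{LemLuck}, \eqref{EqSplit} and \eqref{EqJensen}, the total error is at most
\[
 CN\Bigl(\lambda^{-1/6}+\frac{\lambda^2}{\sqrt{\log k}}\Bigr)\leq CN(\log R)^{-1/48}.\qedhere
\]
\end{proof}

\section{Counterexamples without margin, boundedness or symmetry}\label{SectionCounter}

We finish by checking that each of these three hypotheses is needed.

\begin{prop}\label{PropCounter}
Locality of $N^{-1}\log Z$ fails if either \textup{(M)} or \textup{(B)} is omitted from Definition~\ref{DefModel}. Locality of $N^{-1}\log Z^T$ fails if evenness is omitted from Theorem~\ref{ThmSections}. In each case the factors can be taken from a finite list, with the normalised free energies bounded.
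\end{prop}

\begin{proof}
In each case we give two convergent sequences which differ in a single one-variable factor, and whose normalised free energies stay apart. Interleaving them proves the claim. The first two examples live on the complete binary tree of height $n$, with $N=2^{n+1}-1$. Leaves have height $0$, and $v',v''$ denote the children of $v$.

\emph{Without \textup{(M)}.} For $0<b\leq1$, let $K_b\subset[0,1]^V$ be defined by
\[
 2x_v\geq x_{v'}+x_{v''},\qquad x_{\mathrm{root}}\leq b.
\]
It contains the box in which $x_v\in b\,[1-2^{-j},1-2^{-j-1}]$ at height $j$. The average of $j+1$ over the vertices is at most $2$, so $\vol K_b\geq(b/4)^N$. On the other hand, the mean of $x$ over each level is at most $b$. Hence $\sum_vx_v\leq bN$, and
\[
 \vol K_b\leq(bN)^N/N!\leq(\mathrm eb)^N.
\]
The choices $b=1$ and $b=1/20$ give the two sequences, since $\mathrm e/20<1/4$.

\emph{Without \textup{(B)}.} Give each spin $x_v\in[0,\infty)$ the energy $x_v/1200$, and impose
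\[
 x_v\geq\tfrac34(x_{v'}+x_{v''})-1.
\]
Condition (M) holds with $z^\circ\equiv1$ and $\delta=1/8$, with or without the further constraint $x_{\mathrm{root}}\leq2$. In both cases $Z\leq1200^N$.

With the further constraint, the mean over each level is at most $2$, by downward induction. Thus $Z\leq(2\mathrm e)^N$. Without it, the box in which $x_v\in(7/4)^j[120,140]$ at height $j$ is feasible. This box has volume at least $20^N$, and on it
\[
 \sum_vx_v\leq140\cdot2^n\sum_{j\geq0}(7/8)^j\leq1200N.
\]
Thus $Z\geq(20/\mathrm e)^N$, and $20/\mathrm e>2\mathrm e$.

\emph{Without evenness.} Take variables $u_i,x_i\in[-1,1]$ for $1\leq i\leq n$. Impose the equations $u_i=u_{i+1}$ and the constraints $2|x_i|\leq1+u_i$ and $u_1\leq b$, where $b\in\{1/2,1\}$. Condition (M) holds with $\delta=1/4$ at the origin, which also solves the equations. Yet
\[
 Z^T=\sqrt n\int_{-1}^b(1+u)^n\dd u=\frac{\sqrt n\,(1+b)^{n+1}}{n+1}.\qedhere
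\]
\end{proof}

Corollary~\ref{CorPolytopes} also fails for the stable set polytope, the convex hull of the indicator vectors of independent sets. Random $D$-regular graphs and random bipartite $D$-regular graphs on $n$ vertices both converge to the $D$-regular tree. In the bipartite case the polytope contains $[0,1/2]^n$. In the other case, for large $D$, independent sets have size at most $2n\log D/D$ with high probability \cite{Bollobas}. The volume is then at most $(2\mathrm e\log D/D)^n$, which is exponentially smaller than $2^{-n}$.

\end{document}
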